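\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{definition}{Definition}[section]
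\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Helical traveling waves for the quasilinear Maxwell equations in optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q61, 35B32; Secondary: 35C07, 35J62, 78A50}
\keywords{nonlinear Maxwell equations, instantaneous Kerr law, optical fiber, fundamental mode, traveling wave, global bifurcation}

\begin{abstract}
We consider the full Maxwell system with an instantaneous Kerr nonlinearity in an optical fiber with bounded material coefficients. We prove that a global continuum of exact traveling waves bifurcates at the frequency of the fundamental guided mode. The waves are periodic along the fiber and exponentially localized across it. The result holds for every wave number in a class of graded-index fibers which contains Gaussian and triangular profiles, and for all wave numbers below an explicit threshold in a general fiber. The Kerr coefficient may have any sign and any support, and no harmonic is neglected. Except at a discrete set of wave numbers, the continuum starts as a curve tangent to the mode. The proof uses helical symmetry. It makes the Maxwell system elliptic whenever the helical phase fronts move more slowly than light, and we show that this is compatible with guidance.
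\end{abstract}

\maketitle

\section{Introduction}

We study the quasilinear Maxwell system
\begin{equation}\label{eq:M}
\nabla\times\bE=-\partial_t\bB,\qquad \nabla\times\bB=\partial_t\bD,\qquad \nabla\cdot\bD=\nabla\cdot\bB=0,\qquad \bD=\e(r)\bE+\Gamma(r)|\bE|^2\bE
\end{equation}
on $\R^3\times\R$, in units where $\e_0=\mu_0=1$. Here $(r,\theta,z)$ are cylindrical coordinates, $\e$ is the linear permittivity and $\Gamma$ is the Kerr coefficient. For $\Gamma=0$ the fiber carries guided modes. The most important one is the fundamental mode HE$_{11}$, which is neither transverse electric nor transverse magnetic, cf.\ \cite{BB,SL}. We ask whether it survives as an exact solution when $\Gamma\neq0$.

The obstacle is that the cubic term generates all odd harmonics and is of the same order as the linear terms. The profile equation of a transverse electric traveling wave is elliptic only if the wave is slower than light everywhere in the medium. For bounded $\e$ such a medium has no guided mode at that speed. Bruell, Idzik and Reichel \cite{BIR} got around this by adding a delta potential to the permittivity of a slab. They obtained local branches of traveling waves by bifurcation from a simple eigenvalue.

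We show that in a fiber the rotation of the polarization can do the work of the delta potential. A circularly polarized fundamental mode with wave number $\beta$ and frequency $\omega$ has cylindrical components which depend only on $r$ and
\begin{equation}\label{eq:xi}
\xi=\theta+\beta z-\omega t.
\end{equation}
This symmetry is respected by \eqref{eq:M}. Fields which have it are traveling waves of speed $\omega/\beta$ and are periodic in $z$. Their phase fronts, however, are helicoids with the smaller normal speed $\omega/\sqrt{\beta^2+r^{-2}}$. The reduced linear problem is elliptic if this speed stays below the local speed of light, that is, if
\begin{equation}\label{eq:sub}
\omega^2\e(r)<\beta^2+\frac1{r^2}\qquad\text{uniformly in }r.
\end{equation}
The reduced problem also contains a lower order term coming from the twist of the helices, and this term can bind a mode even though \eqref{eq:sub} holds. We prove that it does so in the following standard fibers, cf.\ \cite{SL}.

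\medskip
\begin{itemize}
\item[(P1)] \textbf{Step-index fibers} $\e=\e_\infty+(\e_1-\e_\infty)\mathbf 1_{r<R}$ with $\e_1>\e_\infty>0$, for wave numbers below an explicit threshold.
\item[(P2)] \textbf{Graded-index fibers} with the Gaussian profile $\e=\e_\infty(1+\Delta e^{-r^2/R^2})$ or the power-law profile $\e=\e_1(1-2\Delta\min\{r/R,1\}^\alpha)$, for all wave numbers and an explicit range of $\Delta$ and $\alpha$.
\end{itemize}
\medskip

\noindent Whenever a guided mode satisfies \eqref{eq:sub}, we obtain a global continuum of exact solutions of \eqref{eq:M}, without any condition on the sign or the support of $\Gamma$.

\medskip

We now describe earlier work. Most rigorous results on nonlinear guided waves use a time-averaged law, which admits monochromatic solutions. See Stuart \cite{Stuart} and Stuart and Zhou \cite{SZ} for transverse electric and transverse magnetic modes, and Mederski and Reichel \cite{MR} and Mederski and Schino \cite{MS} for more general fields. Circularly polarized monochromatic beams were studied by Ruban \cite{Ruban}. Polychromatic waves for retarded laws were found in \cite{OR2,Ohrem}. For the instantaneous law, the results of \cite{BIR} and of Kohler and Reichel \cite{KR} need a delta potential in one of the coefficients. The closest result with bounded coefficients is due to Ohrem and Reichel \cite{OR1}, who construct weak transverse electric solutions in slabs and cylinders. There the nonlinearity must be defocusing and confined to a core of low refractive index, and the guidance is provided by linear layers outside this core. In their examples the speed and the period satisfy arithmetic conditions. We are not aware of an earlier existence result for \eqref{eq:M} that concerns the fundamental mode of a fiber.

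Several of our tools are borrowed. Flux functions for helical fields come from plasma physics \cite{JOKF}. The ellipticity of slowly rotating waves was used for a semilinear scalar equation by K\"ubler and Weth \cite{KW}. We use a dual functional in the spirit of Clarke and Ekeland \cite{CE} and the degree for $S^1$-equivariant gradient maps of Dancer \cite{Dancer} and Rybicki \cite{Ry94,Ry97}. The idea that bifurcation indices of equal sign exclude compact continua is taken from \cite{Ry96}. The comparison with a tangent profile in Section~\ref{S:fund} resembles Hall's envelope method \cite{Hall}.

\medskip

\textbf{Outline of the paper.} The results are stated in Section~\ref{S:main}, and Section~\ref{S:not} contains the notation. In Section~\ref{S:red} we turn \eqref{eq:M} into an elliptic variational problem in the plane and prove the regularity of its solutions. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{S:ex}. Section~\ref{S:fund} treats the fundamental mode and Section~\ref{S:examples} the examples. The appendix contains the facts from regularity theory and degree theory that we use.

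\section{Main results}\label{S:main}

Throughout the paper we assume:
\begin{itemize}
\item[$(H)$] $\e,\Gamma\in L^\infty(0,\infty)$, $\essinf\e>0$, and both functions are H\"older continuous on some interval $[0,r_1]$.
\end{itemize}
We regard $(r,\xi)$ as polar coordinates of a point $x\in\R^2$. Lebesgue spaces and integrals refer to $dx=r\,dr\,d\xi$ unless stated otherwise. For a given wave number $\beta>0$ put
\[
\kappa(r)=\sqrt{\beta^2+r^{-2}},\qquad \nu(r)=\frac{\omega}{\kappa(r)},\qquad \omega_c=\essinf_{r>0}\frac{\kappa(r)}{\sqrt{\e(r)}}>0.
\]
Thus \eqref{eq:sub} means $\omega<\omega_c$.

\subsection{Main results on bifurcation}

\begin{definition}[Helical waves]\emph{
A \emph{helical wave} of frequency $\omega>0$ is a distributional solution $(\bE,\bB)$ of \eqref{eq:M} on $\R^3\times\R$ whose cylindrical components are functions of $(r,\xi)$, belong to $L^2\cap L^\infty$, and change sign under $\xi\mapsto\xi+\pi$. It is called \emph{subluminal} if
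\[
\cM:=\esssup\,\nu^2\bigl(\e+3\Gamma_+|\bE|^2\bigr)<1\qquad\text{and}\qquad \cP:=\essinf\bigl(\e-3\Gamma_-|\bE|^2\bigr)>0,
\]
where $\Gamma_\pm=\max\{\pm\Gamma,0\}$. A \emph{guided mode} is a nonzero helical wave for $\Gamma=0$. It has \emph{angular order} $k$ if it contains only the harmonics $e^{\pm\mathrm{i}k\xi}$.}
\end{definition}

The number $\sqrt\cM$ is a Mach number. It compares the speed of the phase fronts with the slowest speed of light in the medium as modified by the field. The condition $\cP>0$ says that $\bD$ depends monotonically on $\bE$.

Let $\Sigma$ be the set of those $\omega\in(0,\omega_c)$ for which a guided mode exists. We shall see that $\Sigma$ can accumulate only at $\omega_c$. Let
\[
\cS=\{(\bE,\bB,\omega)\mid (\bE,\bB)\neq0\text{ is a subluminal helical wave of frequency }\omega\}\cup\{(0,0,\omega)\mid\omega\in\Sigma\},
\]
with the topology of $(L^2\cap L^\infty)^6\times\R$.

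\begin{thm}[Global continua of traveling waves]\label{main1}
Assume $(H)$, and let $\beta>0$ and $\omega_*\in\Sigma$. The connected component $\cC$ of $\cS$ which contains $(0,0,\omega_*)$ has at least one of the following properties:
\[
\text{\rm(a)}\quad\sup_{\cC}\cM=1,\qquad\qquad\text{\rm(b)}\quad\sup_{\cC}\|\bE\|_{L^\infty}=\infty,\qquad\qquad\text{\rm(c)}\quad\inf_{\cC}\cP=0.
\]
In particular, $\cC$ contains nontrivial waves arbitrarily close to $(0,0,\omega_*)$. Every wave in $\cS$ decays exponentially as $r\to\infty$. It is of class $C^\infty$ on every open subset of $\R^3$ on which $\e$ and $\Gamma$ are.
\end{thm}

No assumption is made on the multiplicity of $\omega_*$, and the alternatives do not include a closed loop or a mere return to another mode. Property (c) is impossible if $\Gamma\geq0$. Property (a) may be caused by growth of the field or by $\omega$ approaching $\omega_c$.

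We call $\omega_*\in\Sigma$ \emph{simple} if its guided modes span a real two-dimensional space. They are then the multiples of the shifts in $\xi$ of a single mode.

\begin{thm}[The local branch]\label{main2}
Assume $(H)$. Let $\omega_*\in\Sigma$ be simple, and let $(\bE_*,\bB_*)$ be a corresponding guided mode with $\int\e|\bE_*|^2+|\bB_*|^2\,dx=1$. Near $(0,0,\omega_*)$ the set $\cS$ consists of the shifts in $\xi$ of a continuous curve $(\bE(a),\bB(a),\omega(a))$, $0\leq a<a_0$, with
\[
(\bE(a),\bB(a))=a(\bE_*,\bB_*)+O(a^3)\ \text{ in }L^2,\qquad \omega(a)=\omega_*\Bigl(1-a^2\int\Gamma|\bE_*|^4\,dx+O(a^4)\Bigr).
\]
\end{thm}

\subsection{Main result on the fundamental mode}

The \emph{fundamental mode} is the guided mode of angular order one with the lowest frequency. We denote this frequency by $\omega_1(\beta)$. Consider the following conditions.
\begin{itemize}
\item[$(F)$] There are constants $\e_\infty,C>0$ such that $0\leq\e-\e_\infty\leq Cr^{-2}$, and $\e\not\equiv\e_\infty$.
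\item[$(G)$] $\e^{-2}$ is a continuous concave function of $r^2\in[0,\infty)$, and $\e(0)\leq2\e_\infty$.
\end{itemize}
Under $(F)$ we set
\[
\beta_0=\Bigl(\esssup_{r>0}\,r^2\Bigl(\frac{\e(r)}{\e_\infty}-1\Bigr)\Bigr)^{-1/2}\in(0,\infty).
\]

\begin{thm}[Persistence of the fundamental mode]\label{main3}
Assume $(H)$ and $(F)$. Let $\cB=(0,\infty)$ if $(G)$ holds, and $\cB=(0,\beta_0]$ otherwise.
\begin{itemize}
\item[(i)] For every $\beta\in\cB$ the fundamental mode exists and $\omega_1(\beta)<\omega_c$. Hence Theorem~\ref{main1} applies with $\omega_*=\omega_1(\beta)$.
\item[(ii)] The frequency $\omega_1(\beta)$ is simple for all $\beta\leq\beta_0/\sqrt3$, and for all but finitely many $\beta$ in each bounded subset of $\cB$. For these $\beta$, Theorem~\ref{main2} applies to the fundamental mode.
\end{itemize}
\end{thm}

\begin{cor}[Case P1]\label{cor1}
Let $\e$ be a step-index profile, and let $\Gamma$ be bounded and H\"older continuous near $r=0$. The conclusions of Theorem~\ref{main3} hold for $0<\beta R\sqrt{\e_1/\e_\infty-1}\leq1$.
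\end{cor}

\begin{cor}[Case P2]\label{cor2}
Let $\Gamma$ be bounded and H\"older continuous near $r=0$. Let $\e$ be a Gaussian profile with $0<\Delta\leq\frac12$, or a power-law profile with
\[
0<\Delta\leq\frac14,\qquad 0<\alpha\leq2\,\frac{1-2\Delta}{1+4\Delta}.
\]
The conclusions of Theorem~\ref{main3} hold for all $\beta>0$.
\end{cor}

\begin{rem}\emph{
For the typical contrast $\Delta=0.01$ the last condition allows all $\alpha\leq1.88$. A Gaussian fiber with constant $\Gamma$ carries $C^\infty$ solutions of \eqref{eq:M} at every wave number. On the other hand, in a weakly guiding step-index fiber Corollary~\ref{cor1} reaches only normalized frequencies $\omega R\sqrt{\e_1-\e_\infty}$ up to about $1$. We make no claim about modes which violate \eqref{eq:sub}. For them the reduced problem is of mixed type.}
\end{rem}

\section{Notation}\label{S:not}

The symbol $\lesssim$ denotes an inequality up to a constant that depends neither on $\omega$ nor on the solution under consideration. We write $\T=\R/2\pi\Z$ and denote discs in $\R^2$ by $\BB_R$. A function is \emph{antiperiodic} if it changes sign under $\xi\mapsto\xi+\pi$. Such functions satisfy Wirtinger's inequality $\|f\|_{L^p(\T)}\lesssim\|f_\xi\|_{L^p(\T)}$. We put
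\[
\rho=\sqrt{1+\beta^2r^2}=r\kappa,\qquad q=\frac{2\beta}{\rho^4},
\]
and use the positively oriented orthonormal frame
\[
e_1=e_r,\qquad e_2=\frac{\nabla\xi}{\kappa}=\frac{e_\theta+\beta re_z}{\rho},\qquad e_3=\frac{e_z-\beta re_\theta}{\rho}.
\]
If the components $F_j=\bF\cdot e_j$ of a vector field depend only on $(r,\xi)$, then
\begin{equation}\label{eq:curl}
\begin{split}
\nabla\cdot\bF&=r^{-1}\bigl((rF_1)_r+(\rho F_2)_\xi\bigr),\\
\nabla\times\bF&=\kappa F_{3,\xi}\,e_1-\rho^{-1}(\rho F_3)_r\,e_2+\bigl(\kappa(F_2/\kappa)_r-\kappa F_{1,\xi}-2\beta\rho^{-2}F_3\bigr)e_3.
\end{split}
\end{equation}
To obtain the second formula, note that the one-form of $\bF$ is $F_1\,dr+\kappa^{-1}F_2\,d\xi+\rho F_3\,\eta$, where $\eta=\rho^{-2}(dz-\beta r^2d\theta)$ satisfies $d\eta=-qr\,dr\wedge d\xi$.

\section{Reduction to an elliptic system}\label{S:red}

\subsection{A truncated material law}

Fix $M>0$ and $0<\delta<\min\{1,\essinf\e\}$, and let $I=[0,\sqrt{1-\delta}\,\omega_c]$. For $\omega\in I$ the interval $[\delta,(1-\delta)\nu^{-2}]$ contains $\e(r)$. For $p\geq0$ let $\ell(r,\omega,p)$ be the point of this interval nearest to $\e+3\Gamma\min\{p,M\}^2$. We consider the law
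\begin{equation}\label{eq:law}
\bD=\frac{\bE}{|\bE|}\int_0^{|\bE|}\ell(r,\omega,p)\,dp.
\end{equation}
It agrees with the Kerr law on all fields with
\begin{equation}\label{eq:agree}
\|\bE\|_{L^\infty}\leq M,\qquad\cM\leq1-\delta,\qquad\cP\geq\delta.
\end{equation}
The Jacobian of \eqref{eq:law} is symmetric. Its eigenvalues are $\ell(r,\omega,|\bE|)$ and the mean of $\ell$ over $[0,|\bE|]$. Hence the inverse law has the form $\bE=\nabla U(\bD)$ with an isotropic convex $C^2$-function $U=U(r,\omega,\cdot)$, $U(0)=0$. With $\Lambda=\|\e\|_\infty+3M^2\|\Gamma\|_\infty$ we have
\begin{equation}\label{eq:U}
\max\Bigl\{\frac1\Lambda,\frac{\nu^2}{1-\delta}\Bigr\}\leq U''\leq\frac1\delta,\qquad |\nabla U(\bD)-\bD/\e|\lesssim\min\{|\bD|^2,1\}|\bD|.
\end{equation}
Since $\min\{\Lambda,(1-\delta)\nu^{-2}\}$ is a Lipschitz function of $\nu$, the gradient $\nabla U(\bD)$ is Lipschitz in $\omega$ and H\"older in $r\in[0,r_1]$, with constants $\lesssim|\bD|$. Define
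\[
\cE(r,\omega,\bD,\bB)=U(\bD)+\tfrac12|\bB|^2-\nu(D_3B_1-D_1B_3).
\]
This is the energy density minus $\nu$ times the momentum density in the direction $e_2$. For all $\mathbf d,\mathbf b\in\R^3$, \eqref{eq:U} gives
\[
2\nu|\mathbf d||\mathbf b|\leq\sqrt{1-\delta}\,\bigl(U''[\mathbf d,\mathbf d]+|\mathbf b|^2\bigr).
\]
Therefore \emph{$\cE$ is uniformly convex in $(\bD,\bB)$ and has a bounded Hessian, uniformly in $r>0$ and $\omega\in I$.} Moreover $\nabla\cE$ vanishes at $(\bD,\bB)=0$.

\subsection{The variational problem}

Let $X$ be the Hilbert space of all pairs $u=(\bD,\bB)$ with antiperiodic components in $L^2(\R^2)$ that are divergence free for $r>0$, with norm
\[
\|u\|^2=\langle u,u\rangle=\int\e^{-1}|\bD|^2+|\bB|^2\,dx.
\]
By \eqref{eq:curl}, every $u\in X$ has unique antiperiodic potentials $\varphi,\psi$ such that
\begin{equation}\label{eq:pot}
B_1=\frac{\varphi_\xi}{r},\qquad B_2=-\frac{\varphi_r}{\rho},\qquad D_1=\frac{\psi_\xi}{r},\qquad D_2=-\frac{\psi_r}{\rho}.
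\end{equation}
The components $D_3,B_3$ are unconstrained. Wirtinger's inequality gives $\|\varphi/r\|_{L^2}+\|\psi/r\|_{L^2}\lesssim\|u\|$. Cutting off and mollifying the potentials therefore shows that smooth fields with compact support in $\R^2\setminus\{0\}$ are dense in $X$. It also shows that $\varphi,\psi\in H^1_{\rm loc}(\R^2)$. The shifts in $\xi$ define an orthogonal action of $S^1$ on $X$, and $X$ is the orthogonal sum of the spaces $X_k$, $k=1,3,5,\dots$, of fields containing only the harmonics $e^{\pm\mathrm{i}k\xi}$.

Consider the invariant $C^1$-functional
\[
J_\omega(u)=\int\cE(r,\omega,\bD,\bB)\,dx-\omega\int q\,\psi\varphi_\xi\,dx.
\]
We have $q\psi\varphi_\xi=qr^2(\psi/r)B_1$, and $qr^2$ tends to zero as $r\to0$ and as $r\to\infty$. By Rellich's theorem on annuli,
\[
\int q\,\psi\varphi_\xi\,dx=\tfrac12\langle Ku,u\rangle
\]
with a \emph{compact} self-adjoint equivariant operator $K$ on $X$.

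\begin{lem}\label{lem:EL}
Let $0<\omega\in I$. An element $u\in X$ is a critical point of $J_\omega$ if and only if it solves Maxwell's equations with the law \eqref{eq:law} in the region $r>0$.
\end{lem}

\begin{proof}
Variation with respect to $D_3$ and $B_3$ gives
\begin{equation}\label{eq:EL1}
E_3=\nu B_1,\qquad B_3=-\nu D_1.
\end{equation}
Variation with respect to $\psi$ and $\varphi$ gives
\begin{equation}\label{eq:EL2}
(E_2/\kappa)_r=(E_1+\nu B_3)_\xi+\omega qr^2B_1,\qquad (B_2/\kappa)_r=(B_1-\nu D_3)_\xi-\omega qr^2D_1.
\end{equation}
Antiperiodic test functions suffice here, because \eqref{eq:law} is odd and so all terms are antiperiodic. Maxwell's equations read $\nabla\times\bE=\omega\bB_\xi$ and $\nabla\times\bB=-\omega\bD_\xi$. By \eqref{eq:curl} and antiperiodicity, their first components are equivalent to \eqref{eq:EL1}. Written as $\rho E_3=\omega\varphi_\xi$ and $\rho B_3=-\omega\psi_\xi$, these relations imply the second components. Given \eqref{eq:EL1}, the third components are \eqref{eq:EL2} multiplied by $\kappa$.
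\end{proof}

\subsection{Regularity}

\begin{lem}\label{lem:reg}
There is $C>0$ such that every critical point $u$ of $J_\omega$, $\omega\in I$, satisfies
\begin{equation}\label{eq:decay}
|\bE|+|\bD|+|\bB|\leq C\|u\|e^{-r/C}.
\end{equation}
If $u_n$ is a critical point of $J_{\omega_n}$ and $(u_n,\omega_n)\to(u,\omega)$ in $X\times I$, then the fields converge in $L^\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:EL1}, the pair $(D_3,B_3)$ minimizes $\cE$ for given $D_1,D_2,B_1,B_2$. It is therefore a uniformly Lipschitz function of these four variables. The minimal value $\mathcal F$ is again uniformly convex with bounded Hessian. The potentials $v=(\varphi,\psi)$ are a weak solution of the Euler--Lagrange system of $\int\mathcal F-\omega q\psi\varphi_\xi\,dx$. Similarly, $(D_2,D_3,B_3)$ is determined by the strongly monotone system $\partial\cE/\partial(D_2,D_3,B_3)=(E_2,0,0)$. So at each point all fields are Lipschitz functions of
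\[
Y=(D_1,B_1,E_2,B_2),
\]
uniformly in $r$. They depend on $\omega$ with a Lipschitz constant $\lesssim|Y|$.

\emph{Step 1: away from the axis.} For $R\geq r_1/2$ let $T_R=\{|r-R|<r_1/4\}\times\T$, and let $T_R'$ be the concentric strip of half the width. In this step we use the flat metric and measure in $(r,\xi)$. The ratios $r/R$ and $\rho/R$ are bounded above and below on $T_R$, and $qR^2$ is bounded. Hence $\hat v=v/R$ solves a system
\[
-\dv\bA_R(r,\nabla\hat v)=b_R(r)\nabla\hat v\qquad\text{in }T_R,
\]
where $b_R$ is bounded and $\bA_R$ is Lipschitz and strongly monotone in $\nabla\hat v$, all uniformly in $R$. The coefficients do not depend on $\xi$. So the difference quotients of $\hat v$ in $\xi$ solve linear systems to which Lemma~\ref{A1} applies. For some $p>2$ we get
\[
\|\partial_\xi(\bE,\bD,\bB)\|_{L^p(T_R')}\lesssim\|u\|_{L^2(T_R)}.
\]
By Wirtinger's inequality the same bound holds for the fields themselves. The equations $\nabla\cdot\bD=\nabla\cdot\bB=0$ and \eqref{eq:EL2} then bound $Y_r$ in $L^p$. Morrey's embedding yields
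\begin{equation}\label{eq:strip}
\|Y\|_{C^{1-2/p}(T_R')}\lesssim\|u\|_{L^2(T_R)}.
\end{equation}

\emph{Step 2: near the axis.} We use the Cartesian coordinates $x$, in which $\partial_\xi=x^\perp\cdot\nabla$. With the smooth invertible matrix $\mathsf G(x)=\Id-\beta^2\,x\otimes x/(\rho^2+\rho)$ we have
\[
|\bD|^2=|\mathsf G\nabla\psi|^2+D_3^2,\qquad|\bB|^2=|\mathsf G\nabla\varphi|^2+B_3^2,\qquad\nu(D_3B_1-D_1B_3)=\frac\omega\rho(D_3\varphi_\xi-B_3\psi_\xi).
\]
Since $U$ is isotropic, the gradient $\bA(x,\nabla v)$ of $\mathcal F$ with respect to $\nabla v$ is H\"older continuous in $x\in\BB_{r_1}$, with constant $\lesssim|\nabla v|$. The system
\[
-\dv\bA(x,\nabla v)=\omega q\,(-\psi_\xi,\varphi_\xi)
\]
holds in the whole disc $\BB_{r_1}$. Indeed, the odd part of a test function defines an element of $X$, and the even part contributes nothing by symmetry. Lemma~\ref{A2} gives, for some $\alpha>0$,
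\begin{equation}\label{eq:axis}
\|\nabla v\|_{C^\alpha(\BB_{r_1/2})}\lesssim\|u\|.
\end{equation}

\emph{Step 3: decay.} Let $\chi(r)$ be $0$ for $r\leq R$, $1$ for $r\geq R+1$, and linear in between. We test with the element of $X$ given by $\chi\varphi,\chi\psi,\chi D_3,\chi B_3$. Convexity of $\cE$ and Wirtinger's inequality give, for $R\geq1$,
\[
\int\chi|u|^2\,dx\lesssim\int_{R<r<R+1}|u|^2\,dx+R^{-2}\int\chi|u|^2\,dx.
\]
For large $R$ the last term can be absorbed. Then $m(R)=\int_{r>R}|u|^2dx$ satisfies $m(R+1)\lesssim m(R)-m(R+1)$, and so decays exponentially. Together with \eqref{eq:strip} and \eqref{eq:axis} this proves \eqref{eq:decay}.

Finally, let $(u_n,\omega_n)\to(u,\omega)$. Then $Y_n\to Y$ and $\nabla v_n\to\nabla v$ in $L^2_{\rm loc}$. By \eqref{eq:strip} and \eqref{eq:axis} the first convergence is uniform on each $T_R'$, and the second is uniform on $\BB_{r_1/2}$. Hence the fields converge in $L^\infty_{\rm loc}$, and \eqref{eq:decay} controls the tails.
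\end{proof}

A bounded solution of Maxwell's equations in the region $r>0$ is a solution everywhere. This follows by cutting off test functions at distance $\varrho$ from the axis, since the gradient of the cutoff is $O(\varrho)$ in $L^1_{\rm loc}$. Consequently, \emph{the critical points of $J_\omega$ that satisfy \eqref{eq:agree} are exactly the helical waves that satisfy \eqref{eq:agree}.}

\subsection{The linear problem}

For $\Gamma=0$ the functional is $J^0_\omega(u)=\frac12\langle(\Id-\omega S)u,u\rangle$, where the bounded self-adjoint operator $S$ is given by
\[
\tfrac12\langle Su,u\rangle=\int\kappa^{-1}(D_3B_1-D_1B_3)\,dx+\tfrac12\langle Ku,u\rangle.
\]
Since $2\kappa^{-1}|\bD||\bB|\leq\omega_c^{-1}(\e^{-1}|\bD|^2+|\bB|^2)$, we have $\|S-K\|\leq1/\omega_c$. The spectrum of $S$ above $1/\omega_c$ therefore consists of isolated eigenvalues of finite multiplicity. By Lemmas~\ref{lem:EL} and~\ref{lem:reg} with $\Gamma=0$, their reciprocals form the set $\Sigma$, and the eigenvectors are the guided modes.

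The operator $S$ leaves each $X_k$ invariant. We let $n_k(\omega)$ be the Morse index of $\Id-\omega S$ on $X_k$. This is a nondecreasing function of $\omega\in[0,\omega_c)$, which jumps exactly at the frequencies of the guided modes of angular order $k$.

\section{Existence of traveling waves}\label{S:ex}

\subsection{The global continuum}

We first write the truncated problem as a compact perturbation of the identity without losing its gradient structure. Let $K=K_+-K_-$ be the decomposition into positive and negative parts, let $A=K_+^{1/2}$, and put
\[
\Theta_\omega(u)=\int\cE\,dx+\frac\omega2\langle K_-u,u\rangle.
\]
The map $\nabla\Theta_\omega$ is Lipschitz and strongly monotone on $X$, uniformly in $\omega\in I$. Its inverse $G_\omega$ is the gradient of the convex conjugate of $\Theta_\omega$. It satisfies $G_\omega(0)=0$ and is Lipschitz in both variables on bounded sets. Hence
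\[
F_\omega(\zeta)=\zeta-\omega AG_\omega(A\zeta)
\]
is the gradient of an invariant $C^1$-functional, and $\Id-F_\omega$ is compact. Since $\nabla J_\omega=\nabla\Theta_\omega-\omega A^2$, the maps $\zeta=\omega Au$ and $u=G_\omega(A\zeta)$ identify the critical points of $J_\omega$ with the zeros of $F_\omega$. This identification is a homeomorphism of the solution sets and preserves boundedness. We denote the corresponding linear operators for $\Gamma=0$ by $G_\omega^0$ and $F_\omega^0$.

\begin{lem}\label{lem:lin}
We have $F_\omega(\zeta)=F^0_\omega\zeta+o(\|\zeta\|)$ as $\zeta\to0$, uniformly in $\omega\in I$. The operator $F_\omega^0$ is invertible if and only if $\omega\notin\Sigma$, and its Morse index on $X_k$ is $n_k(\omega)$.
\end{lem}

\begin{proof}
Let $\|\zeta\|=1$, $t>0$ and $(\bD,\bB)=G^0_\omega A\zeta$. Strong monotonicity and \eqref{eq:U} give
\[
t^{-1}\|G_\omega(tA\zeta)-tG^0_\omega A\zeta\|\lesssim\bigl\|\min\{t^2|\bD|^2,1\}\bD\bigr\|_{L^2}.
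\]
Because $A$ is compact, $\bD$ ranges over a relatively compact subset of $L^2$. So the right-hand side tends to zero uniformly as $t\to0$.

Next, $G^0_\omega=(\Id-\omega S+\omega A^2)^{-1}$. With $W=\sqrt\omega A(G_\omega^0)^{1/2}$ we obtain
\[
F^0_\omega=\Id-WW^*,\qquad(G^0_\omega)^{1/2}(\Id-\omega S)(G^0_\omega)^{1/2}=\Id-W^*W.
\]
On each $X_k$ the compact operators $WW^*$ and $W^*W$ have the same nonzero eigenvalues with the same multiplicities.
\end{proof}

Let $\cZ\subset X\times I$ consist of the nontrivial solutions of the truncated problem and the points $(0,\omega)$ with $\omega\in\Sigma\cap I$. By Lemma~\ref{lem:lin} this set is closed, and its closed bounded subsets are compact. It contains no points with small $\omega$, since $\|\zeta-F_\omega(\zeta)\|\lesssim\omega\|\zeta\|$.

\begin{lem}\label{lem:deg}
Let $\omega_*\in\Sigma$. There is no compact, relatively open subset $\cZ_0\subset\cZ$ which contains $(0,\omega_*)$ and lies over the interior of $I$.
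\end{lem}

\begin{proof}
Suppose that $\cZ_0$ exists. Replacing it by its orbit, we may assume that it is invariant. Choose $k$ such that $n_k$ jumps at $\omega_*$, and let $d_k$ be the degree of Lemma~\ref{A3}. For $\omega\in I\setminus\Sigma$, the section $\cZ_0(\omega)$ is a compact isolated set of nonzero zeros of $F_\omega$. Let $d(\omega)$ be the degree $d_k$ of $F_\omega$ on a small invariant neighborhood of this set. Then $d=0$ near both endpoints of $I$. By Lemma~\ref{lem:lin}, the degree of the trivial zero is $n_k(\omega)/2$.

Given $\omega_0\in I$, choose a bounded open invariant set $O\supset\cZ_0(\omega_0)$ whose closure contains no other zero of $F_{\omega_0}$. For $\omega$ near $\omega_0$, compactness shows that $\cZ_0(\omega)\subset O$, that $\overline O$ contains no other nontrivial zero of $F_\omega$, and that $d_k(F_\omega,O)$ is constant. If in addition $\omega\notin\Sigma$, additivity gives
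\[
d_k(F_\omega,O)=\begin{cases}d(\omega)+\frac12n_k(\omega)&\text{if }(0,\omega_0)\in\cZ_0,\\ d(\omega)&\text{otherwise.}\end{cases}
\]
Since $n_k$ is nondecreasing, $d$ is nonincreasing on $I\setminus\Sigma$, and it strictly drops at $\omega_*$. This contradicts its vanishing near both endpoints.
\end{proof}

\textbf{Proof of Theorem~\ref{main1}.}
Suppose that (a), (b) and (c) all fail. Then there are $M,\delta>0$ such that
\begin{equation}\label{eq:margin}
\|\bE\|_{L^\infty}\leq M/2,\qquad\cM\leq1-2\delta,\qquad\cP\geq2\delta\qquad\text{on }\cC.
\end{equation}
We truncate with these parameters. Let $\cZ'$ be the part of $\cZ$ on which \eqref{eq:agree} holds with strict inequalities. Then $\cC\subset\cZ'\subset\cS$, and $\cZ'$ lies over the interior of $I$ because $\cM\geq\omega^2/\omega_c^2$. By Lemma~\ref{lem:reg}, $\cZ'$ is open in $\cZ$, and the topologies of $\cZ$ and $\cS$ agree on it. The closure of $\cC$ in $\cZ$ is connected and satisfies \eqref{eq:margin}, so it equals $\cC$.

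Next we test the equation with $u$. Using $|\psi|\lesssim r\|\bD\|_{L^\infty}$, we find on $\cC$ that
\[
\|u\|^2\lesssim\int q|\psi||\varphi_\xi|\,dx\lesssim\|qr^2\|_{L^2}\|\bD\|_{L^\infty}\|u\|\lesssim\|u\|.
\]
Thus $\cC$ is bounded and hence compact.

Take a compact neighborhood $\mathcal K\subset\cZ'$ of $\cC$ in $\cZ$. Then $\cC$ is a component of $\mathcal K$. In a compact metric space, every component is the intersection of the open and closed sets containing it. So some open and closed subset $\cZ_0\supset\cC$ of $\mathcal K$ avoids the boundary of $\mathcal K$ in $\cZ$. This set is compact and open in $\cZ$, in contradiction to Lemma~\ref{lem:deg}. Hence one of (a), (b), (c) holds. In particular $\cC$ is not a single point. As $\Sigma$ is discrete, $\cC$ contains nontrivial waves arbitrarily close to $(0,0,\omega_*)$.

Any given wave in $\cS$ satisfies \eqref{eq:agree} with strict inequalities for suitable $M$ and $\delta$. Its decay follows from \eqref{eq:decay}. Where $\e$ and $\Gamma$ are smooth, \eqref{eq:strip} and \eqref{eq:axis} show that $\nabla v$ is H\"older continuous, and the elliptic system for $v$ is smooth near the values taken by the solution. Schauder theory \cite[Chapters III and VI]{Gia} gives $v\in C^\infty$ there. The frame $(e_1,e_2,e_3)$ is obtained from $(e_r,e_\theta,e_z)$ by a rotation that is smooth across the axis, so the fields are smooth as well. \qed

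\subsection{The local branch}\mbox{}

\smallskip
\textbf{Proof of Theorem~\ref{main2}.}
Choose $\delta$ so that $\omega_*$ is interior to $I$. Let $I_*$ be a compact interval in the interior of $I$ which contains $\omega_*$ in its interior and no other point of $\Sigma$. For small $M$ and $\omega\in I_*$ we have $\ell=\e+3\Gamma\min\{p,M\}^2$, which does not depend on $\omega$. Thus
\[
\nabla J_\omega(u)=u-\omega Su+N(u),\qquad\langle N(u),\tilde u\rangle=\int\bigl(\nabla U(\bD)-\bD/\e\bigr)\cdot\tilde\bD\,dx,
\]
where $N(0)=0$ and $N$ has Lipschitz constant $O(M^2)$.

Let $X_*=\ker(\Id-\omega_*S)$ and $u_*=(\e\bE_*,\bB_*)$. For $\omega\in I_*$ the operator $\Id-\omega S$ is uniformly invertible on $X_*^\perp$. If $M$ is small, the contraction principle gives for each $n\in X_*$ a unique $u^\perp=u^\perp(n,\omega)\in X_*^\perp$ with $\nabla J_\omega(n+u^\perp)\in X_*$. It is Lipschitz in $n$, and
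\[
\|u^\perp(n,\omega)\|\leq CM^2\|n\|,\qquad\|u^\perp(n,\omega)-u^\perp(n,\omega')\|\leq CM^2\|n\||\omega-\omega'|,
\]
with $C$ independent of $M$. The function $n\mapsto J_\omega(n+u^\perp(n,\omega))$ on the plane $X_*$ has gradient $\nabla J_\omega(n+u^\perp)$. It is invariant, hence radial. Up to shifts, the nontrivial solutions are therefore the elements $au_*+u^\perp(au_*,\omega)$ with $a>0$ and
\begin{equation}\label{eq:bif}
\omega=\omega_*\Bigl(1+a^{-1}\bigl\langle N\bigl(au_*+u^\perp(au_*,\omega)\bigr),u_*\bigr\rangle\Bigr).
\end{equation}
For small $M$, which we now fix, the right-hand side is a contraction of $I_*$. So \eqref{eq:bif} has a unique solution $\omega(a)$, and it is continuous in $a>0$.

The corresponding critical point $u(a)$ has norm $O(a)$. By Lemma~\ref{lem:reg} we get $\|\bE(a)\|_{L^\infty}=O(a)$. For small $a$ it is thus a subluminal helical wave, and $N(u(a))=O(a^3)$. It follows that $u^\perp=O(a^3)$, which gives the expansion of the fields. Since $\bE_*$ is bounded,
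\[
\langle N(u(a)),u_*\rangle=-\int\Gamma|\bE(a)|^2\bE(a)\cdot\bE_*\,dx=-a^3\int\Gamma|\bE_*|^4\,dx+O(a^5),
\]
and \eqref{eq:bif} gives the expansion of $\omega(a)$. Continuity of the curve in $L^\infty$ follows from Lemma~\ref{lem:reg}. Finally, all points of $\cS$ near $(0,0,\omega_*)$ satisfy \eqref{eq:agree}, so they lie on the shifts of this curve. \qed

\section{The fundamental mode}\label{S:fund}

In this section we prove Theorem~\ref{main3}. We write
\[
c=\e^{-1/2},\qquad c_\infty=\e_\infty^{-1/2},\qquad w=\frac r{\rho^2},\qquad P=\kappa^2-\e\omega^2.
\]
The potentials of an element of $X_k$ have the form $\varphi=f\sin k\xi+\tilde f\cos k\xi$ and $\psi=h\cos k\xi-\tilde h\sin k\xi$. Their coefficients belong to the space $\cY$ of functions on $(0,\infty)$ with $\int_0^\infty w(f'^2+\kappa^2f^2)\,dr<\infty$. Minimizing $J^0_\omega$ over $D_3$ and $B_3$ gives $\frac\pi2\bigl(Q_k(f,h)+Q_k(\tilde f,\tilde h)\bigr)$, where
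\begin{equation}\label{eq:Q}
Q_k(f,h)=\int_0^\infty\Bigl(w\bigl[f'^2+k^2Pf^2+c^2(h'^2+k^2Ph^2)\bigr]-2k\omega qr\,fh\Bigr)dr.
\end{equation}
Hence the kernel of $\Id-\omega S$ on $X_k$ has twice the dimension of the kernel of $Q_k$. For $\omega<\omega_c$ the square bracket is coercive. The last term is the one which produces guidance.

\begin{lem}\label{lem:PF}
Suppose that $Q_1$ takes a negative value for $\omega=\omega_c$. Then the fundamental mode exists and $\omega_1<\omega_c$. For $\omega=\omega_1$ the form $Q_1$ is nonnegative, and its kernel is spanned by one pair $(f,h)$, which satisfies $fh\geq0$.
\end{lem}

\begin{proof}
The hypothesis says that the supremum of the spectrum of $S$ on $X_1$ exceeds $1/\omega_c$. It is therefore an eigenvalue $1/\omega_1$, and $Q_1\geq0$ for $\omega=\omega_1$. Let $(f,h)\neq0$ be in the kernel. Since $Q_1(|f|,|h|)\leq Q_1(f,h)$, the pair $(|f|,|h|)$ is in the kernel too, and $fh\geq0$.

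A nonnegative element of the kernel solves
\[
-(wf')'+wPf=\omega qr\,h,\qquad-(wc^2h')'+wc^2Ph=\omega qr\,f.
\]
If $f(r_0)=0$, then $f'(r_0)=0$. The inequality $(wf')'\leq wPf$ and Gronwall's lemma then give $f\equiv0$, and hence $h\equiv0$. So the first component of a nonzero element of the kernel never vanishes. Evaluating it at $r=1$ shows that the kernel is one-dimensional.
\end{proof}

\subsection{The fundamental mode is subluminal}

To verify the hypothesis of Lemma~\ref{lem:PF} we rescale so that $\beta=1$. This does not affect $(F)$ or $(G)$. With $s=r^2$ we then have
\[
\kappa^2=\frac{1+s}s,\qquad w=\frac r{1+s},\qquad qr=-\frac d{dr}\,\frac1{1+s}.
\]
The form $Q_1$ is increasing in $c$. If $\tilde c\geq c$ is smooth, then $Q_1\leq\tilde Q_1$, where $\tilde Q_1$ is formed with $\tilde c$ in place of $c$. For the trial functions $f=\tilde c^{1/2}g$ and $h=\tilde c^{-1/2}g$ we find
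\begin{equation}\label{eq:trial}
\tfrac12\tilde Q_1(f,h)=\int_0^\infty\Bigl(w\tilde c\,g'^2+\Bigl[\frac w{\tilde c}(\kappa^2\tilde c^2-\omega^2)+\frac{w\tilde c'^2}{4\tilde c}-\omega qr\Bigr]g^2\Bigr)dr.
\end{equation}
By $(F)$ and the definition of $\beta_0$ we have $\omega_c\leq\beta c_\infty$, with equality if and only if $\beta\leq\beta_0$.

\begin{lem}\label{lem:long}
Assume $(F)$ and $\beta\leq\beta_0$. Then $Q_1$ takes a negative value for $\omega=\omega_c$.
\end{lem}

\begin{proof}
We have $\omega=c_\infty$ and choose $\tilde c=c_\infty$. Let $g=r\chi$, where $\chi=1$ on $[0,L]$, $\chi=2-\log r/\log L$ on $[L,L^2]$, and $\chi=0$ beyond $L^2$. Since $(w/r)'=-qr$, integration by parts in \eqref{eq:trial} gives
\[
\tfrac12\tilde Q_1(f,h)=c_\infty\int_0^\infty w\Bigl(g'-\frac gr\Bigr)^2dr\leq c_\infty\int_0^\infty r\chi'^2\,dr=\frac{c_\infty}{\log L}.
\]
On the other hand, $\tilde Q_1(f,h)-Q_1(f,h)\geq\omega^2\int_0^\infty w(\e-\e_\infty)f^2\,dr$. This stays above a positive constant as $L\to\infty$.
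\end{proof}

\begin{lem}\label{lem:graded}
Assume $(F)$, $(G)$ and $\beta>\beta_0$. Then $Q_1$ takes a negative value for $\omega=\omega_c$.
\end{lem}

\begin{proof}
\emph{Step 1: a tangent profile.} Since $\omega=\omega_c<c_\infty$, the infimum of $\kappa c$ is attained at some $s=s_0\in(0,\infty)$. Let $c_*$ be the value of $c$ there, and put
\[
\sigma=s_0(1+s_0),\qquad\Omega_0=\frac\omega{1+s_0},\qquad\text{so that}\qquad c_*^2=\Omega_0^2\sigma.
\]
The concave function $c^4$ of $s$ lies above $\omega^4s^2/(1+s)^2$ and touches it at $s_0$. It therefore lies below the tangent to this function at $s_0$. This means that
\[
c^2\leq\tilde c^2:=\Omega_0^2\sigma y,\qquad y=\sqrt{1+2(s-s_0)/\sigma}.
\]
At $s=0$ we obtain $\frac{s_0-1}{s_0+1}=y(0)^2\geq c(0)^4/c_\infty^4\geq\frac14$. Hence $y\geq\frac12$ everywhere, $s_0\geq\frac53$ and $\sigma>4$.

\emph{Step 2: the trial function.} Define
\[
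\Omega=\Omega_0(1+d),\qquad d=\frac1{y+1}-\frac12,\qquad\mu=\frac\omega{1+s}-\Omega,
\]
and let $g>0$ solve $w\tilde c\,g'=\mu g$. We have $\mu(0)>0$, so $g$ behaves like a positive power of $r$ at the origin. As $r\to\infty$ we have $\mu\to-\Omega_0/2$, while $w\tilde c$ is of order $r^{-1/2}$. So $g$ decays faster than exponentially. Thus $f,h\in\cY$ and $\int_0^\infty(\mu g^2)'\,dr=0$. Since $\mu'=-\omega qr-\Omega'$, this identity reads
\[
\int_0^\infty\bigl(w\tilde c\,g'^2-\omega qr\,g^2\bigr)dr=\int_0^\infty\Bigl(\Omega'-\frac{\mu^2}{w\tilde c}\Bigr)g^2\,dr.
\]
A direct calculation gives $\omega^2+\mu^2/w^2=\kappa^2\bigl((\omega-\Omega)^2+\Omega^2s\bigr)$. Together with $w\kappa^2=1/r$, this turns \eqref{eq:trial} into
\begin{equation}\label{eq:key}
\tfrac12\tilde Q_1(f,h)=\int_0^\infty\Bigl(\frac{\tilde c^2-(\omega-\Omega)^2-\Omega^2s}{r\tilde c}+\Omega'+\frac{w\tilde c'^2}{4\tilde c}\Bigr)g^2\,dr.
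\end{equation}

\emph{Step 3: the sign.} We have $\omega-\Omega=\Omega_0(s_0-d)$, $1+2d=2/(y+1)$ and $s-s_0=\sigma(y^2-1)/2$. Therefore
\[
(\omega-\Omega)^2+\Omega^2s=\Omega_0^2\bigl(\sigma+(1+2d)(s-s_0)+d^2(1+s)\bigr)=\tilde c^2+\Omega_0^2d^2(1+s).
\]
So the first term in \eqref{eq:key} is nonpositive. Next, $y'=2r/(\sigma y)>0$, and
\[
\Omega'+\frac{w\tilde c'^2}{4\tilde c}=\Omega_0y'\Bigl(-\frac1{(1+y)^2}+\frac s{1+s}\cdot\frac1{8\sqrt\sigma\,y^{5/2}}\Bigr).
\]
This is negative, because $y\geq\frac12$ and $\sigma>4$ imply
\[
(1+y)^2\leq9y^2\leq9\sqrt2\,y^{5/2}<8\sqrt\sigma\,y^{5/2}.
\]
Hence $Q_1(f,h)\leq\tilde Q_1(f,h)<0$.
\end{proof}

\subsection{Resonances with higher harmonics}\mbox{}

\smallskip
\textbf{Proof of Theorem~\ref{main3}.}
Part (i) follows from Lemmas~\ref{lem:PF}--\ref{lem:graded}. For part (ii) we return to general $\beta$. By Lemma~\ref{lem:PF}, the frequency $\omega_1(\beta)$ is simple unless $Q_k$ has a nontrivial kernel at $\omega=\omega_1(\beta)$ for some odd $k\geq3$.

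The space $\cY$ does not depend on $\beta$, up to equivalence of norms, and $\omega_c$ is continuous in $\beta$. On the open set $0<\omega<\omega_c(\beta)$, the form $Q_k$ is represented by a real-analytic family $L_k(\beta,\omega)$ of bounded self-adjoint operators on $\cY^2$. Each is the sum of a coercive and a compact operator. At $(\beta,\omega_1(\beta))$, zero is a simple isolated eigenvalue of $L_1$ at the bottom of the spectrum. It continues analytically. For the normalized eigenvector $(f,h)$, its derivative in $\omega$ is
\[
-2\int_0^\infty\bigl(\omega w(\e f^2+h^2)+qr\,fh\bigr)dr<0.
\]
By the implicit function theorem, $\omega_1$ is analytic on an open interval containing $\cB$. The analytic Fredholm theorem now shows that, for each $k$, the operator $L_k(\beta,\omega_1(\beta))$ is either singular on this whole interval or singular only on a discrete subset.

Since $f^2+c^2h^2\geq2c|fh|$ and $qr/w=2\beta/\rho^2$, the form $Q_k$ is positive definite whenever
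\begin{equation}\label{eq:nonres}
kP\geq\frac{2\beta\omega}{c\rho^2}\qquad\text{for almost all }r.
\end{equation}
Because $P\geq(1-\omega^2/\omega_c^2)\beta^2$, this holds at $\omega=\omega_1(\beta)$ for all large $k$, locally uniformly in $\beta\in\cB$. If $\beta^2\leq\beta_0^2/3$, then $\omega<\beta c_\infty$ and the definition of $\beta_0$ give
\[
P\geq\kappa^2-\beta^2\frac\e{\e_\infty}\geq\frac2{3r^2},\qquad\frac{\beta\omega}c\leq\beta^2\frac\e{\e_\infty}\leq\kappa^2=\frac{\rho^2}{r^2}.
\]
So \eqref{eq:nonres} holds for all $k\geq3$ in this range. In particular, no $L_k(\beta,\omega_1(\beta))$ with $k\geq3$ is singular on the whole interval. On a compact subset of $\cB$ only finitely many $k$ matter, and each contributes finitely many exceptional values of $\beta$. This proves (ii). \qed

\section{Examples}\label{S:examples}

\subsection{(P1) Step-index fibers}
Conditions $(H)$ and $(F)$ hold, and $\beta_0^{-2}=R^2(\e_1/\e_\infty-1)$. This proves Corollary~\ref{cor1}.

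\subsection{(P2) Graded-index fibers}
Both profiles satisfy $(H)$ and $(F)$, and the bounds on $\Delta$ give $\e(0)\leq2\e_\infty$. Let $s=r^2/R^2$. Where $\e$ is smooth, concavity of $\e^{-2}$ in $s$ is the inequality $\e\e_{ss}\geq3\e_s^2$.

For the Gaussian profile it reads $2\Delta e^{-s}\leq1$, which holds for $\Delta\leq\frac12$. For the power-law profile put $\gamma=\alpha/2$. On $0<s<1$ the inequality reads
\[
(1-2\Delta s^\gamma)(1-\gamma)\geq6\Delta\gamma s^\gamma.
\]
The worst case is $s=1$, where it is equivalent to $\gamma(1+4\Delta)\leq1-2\Delta$. At $s=1$ the increasing function $\e^{-2}$ is continued by a constant, which preserves concavity. Thus $(G)$ holds in both cases, and Corollary~\ref{cor2} follows.

\appendix

\section{Auxiliary results}

The first lemma combines Caccioppoli's inequality with the higher integrability theorem of Meyers \cite{Meyers}. For systems see \cite[Chapter V]{Gia}.

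\begin{lem}\label{A1}
Let $O'\Subset O\subset\R^2$ be bounded open sets and $\lambda>0$. Let $\mathsf A,b$ be measurable with $|\mathsf A|,|b|\leq1/\lambda$ and $\mathsf A(x)\Xi\cdot\Xi\geq\lambda|\Xi|^2$ for all $\Xi\in\R^{2\times2}$. There are $p>2$ and $C$, depending only on $\lambda,O,O'$, such that every weak solution $v\in H^1(O;\R^2)$ of $-\dv(\mathsf A\nabla v)=b\nabla v$ satisfies $\|\nabla v\|_{L^p(O')}\leq C\|v\|_{L^2(O)}$.
\end{lem}

The second lemma is a classical fact about elliptic systems in two variables. We include the argument because we need the estimate to be linear.

\begin{lem}\label{A2}
Let $\bA(x,\Xi)$ be of class $C^1$ in $\Xi\in\R^{2\times2}$, with bounded and uniformly positive definite derivative. Assume that $\bA(x,0)=0$ and $|\bA(x,\Xi)-\bA(x',\Xi)|\lesssim|x-x'|^\gamma|\Xi|$ for some $\gamma\in(0,1]$. Let $b$ be bounded. Then there is $\alpha>0$ such that every weak solution $v\in H^1(\BB_{r_1};\R^2)$ of $-\dv\bA(x,\nabla v)=b\nabla v$ satisfies
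\[
\|\nabla v\|_{C^\alpha(\BB_{r_1/2})}\lesssim\|\nabla v\|_{L^2(\BB_{r_1})}.
\]
\end{lem}

\begin{proof}
Consider discs of radii $\varrho\leq R\leq r_1/2$ about a point $x_0\in\BB_{r_1/2}$. Let $\bar v$ solve $\dv\bA(x_0,\nabla\bar v)=0$ in $\BB_R$ with $\bar v=v$ on the boundary. Testing with $v-\bar v$ and using Poincar\'e's inequality gives
\[
\|\nabla(v-\bar v)\|_{L^2(\BB_R)}\lesssim R^\gamma\|\nabla v\|_{L^2(\BB_R)}.
\]
We apply Lemma~\ref{A1}, rescaled, to the difference quotients of $\bar v$ minus constants. With $\tau=1-2/p$, Morrey's embedding gives
\[
[\nabla\bar v]_{C^\tau(\BB_{R/2})}\lesssim R^{-1-\tau}\|\nabla\bar v-\Xi\|_{L^2(\BB_R)}
\]
for every constant matrix $\Xi$. Hence $m(R)=\int_{\BB_R}|\nabla v|^2dx$ and $\tilde m(R)=\min_\Xi\int_{\BB_R}|\nabla v-\Xi|^2dx$ satisfy
\[
m(\varrho)\lesssim\bigl((\varrho/R)^2+R^{2\gamma}\bigr)m(R),\qquad\tilde m(\varrho)\lesssim(\varrho/R)^{2+2\tau}\tilde m(R)+R^{2\gamma}m(R).
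\]
The iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} first gives $m(R)\lesssim R^{2-\gamma}\|\nabla v\|^2_{L^2}$. It then gives $\tilde m(R)\lesssim R^{2+2\alpha}\|\nabla v\|^2_{L^2}$ for $\alpha<\min\{\tau,\gamma/2\}$. Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

The last lemma states the properties of Rybicki's degree \cite{Ry94,Ry97} that we use. Summaries can be found in \cite{FR} and \cite[Section 3]{BG}.

\begin{lem}\label{A3}
Let $S^1$ act orthogonally on a separable Hilbert space $X$ without nonzero fixed vectors, and let $X_k$, $k\in\N$, be the isotypical components. Consider pairs $(F,O)$, where $F$ is the gradient of an invariant $C^1$-functional, $\Id-F$ is compact, and $O$ is a bounded open invariant set with $0\notin F(\partial O)$. For each $k\in\N$ there is an integer $d_k(F,O)$ with the following properties.
\begin{itemize}
\item[(i)] If the zeros of $F$ in $O$ lie in two disjoint open invariant subsets $O_1,O_2\subset O$, possibly empty, then $d_k(F,O)=d_k(F,O_1)+d_k(F,O_2)$.
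\item[(ii)] If $(1-t)F_0+tF_1$ has no zero on $\partial O$ for $0\leq t\leq1$, then $d_k(F_0,O)=d_k(F_1,O)$.
\item[(iii)] If $F$ is a linear isomorphism and $O$ is a ball about $0$, then $d_k(F,O)$ is half the Morse index of $F$ on $X_k$.
\end{itemize}
\end{lem}

\end{document}
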